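\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Growth, Reversibility and Amenability]{On Growth, Reversibility and the Amenability of Finitely Generated Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a finitely generated semigroup of polynomial growth is left amenable if and only if it is left reversible, disproving a conjecture of Gray and Kambites. This follows from an extension of the polynomial growth theorems of Gromov and Grigorchuk which assumes no cancellation: the maximum right cancellative quotient of a left reversible semigroup of polynomial growth embeds in a virtually nilpotent group. In the other direction, we construct a finitely generated, left reversible monoid of subexponential growth which is not left amenable. Thus the classical theorem that groups of subexponential growth are amenable has no counterpart for left reversible semigroups, although its polynomial case does.
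\end{abstract}

\maketitle

\section{Introduction}\label{sec_intro}

Slow \textit{growth} is the simplest reason for a finitely generated group to be amenable. If the growth is subexponential then F\o lner sets can be found among the balls of the Cayley graph. If it is polynomial then Gromov's theorem \cite{Gromov} supplies an algebraic explanation as well: the group is virtually nilpotent.

For semigroups there is an obstruction which has nothing to do with size. A left amenable semigroup must be \textit{left reversible}, meaning that any two of its right ideals meet, and even a finite semigroup can fail this test. The real question is whether, for slowly growing semigroups, there is any further obstruction. The known answers depend on cancellation. Grigorchuk \cite{Grigorchuk} extended Gromov's theorem to cancellative semigroups. Gray and Kambites \cite{GK1} showed that subexponential growth gives left amenability in the presence of a weak form of left cancellativity, the \textit{Klawe condition}. This condition is a real restriction: examples of Klawe \cite{Klawe} and Takahashi \cite{Takahashi} show that it can fail in left amenable semigroups, even finitely generated ones. In their subsequent study of cogrowth \cite{GK2}, Gray and Kambites weakened subexponential growth to \textit{maximal global cogrowth}, but again needed a structural hypothesis in addition to left reversibility. They asked whether every left reversible semigroup of subexponential growth is left amenable, and conjectured that there is a counterexample even of polynomial growth \cite[Conjecture~4.6]{GK1}.

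In this paper we settle both the question and the conjecture. The polynomial and subexponential cases turn out to have opposite answers.

We show that if a finitely generated, left reversible semigroup has polynomial growth, then its maximum right cancellative quotient embeds in a virtually nilpotent group. It follows that, for semigroups of polynomial growth, left amenability, left reversibility, the Klawe condition and the strong F\o lner condition are all equivalent (Theorem~\ref{thm_poly}), so the conjecture is false. We also obtain a version of Gromov's theorem for semigroups cancellative on one side only (Corollary~\ref{cor_gromov}). These results persist a little way beyond polynomial growth (Corollary~\ref{cor_gap}). On the other hand, we construct a six-generator monoid of subexponential growth which is left reversible and right cancellative, but not left amenable (Theorem~\ref{thm_example}).

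Grigorchuk's theorem readily provides a morphism from our semigroup to a virtually nilpotent group; the difficulty is to understand which elements it identifies. Our main tool is a local-to-global principle for actions by injective maps (Theorem~\ref{thm_rigid}). It says that if the orbit of a point agrees with the virtually nilpotent image up to a certain fixed radius, then it agrees with it everywhere. For groups this is a finite generation theorem which goes back to Milnor \cite{Milnor} and Rosset \cite{Rosset}, and our one use of growth in its proof adapts Milnor's idea of making many independent binary choices within a word. The main new difficulty for semigroups is that a path may wander out of the region where relations are known to hold, and cannot retrace its steps. Our counterexample combines a semidirect product of the kind used by Klawe with the wreath products and the embedding technique of Bartholdi and Erschler \cite{BE1,BE2}. Table~\ref{tab_summary}, in the final section, summarises the outcome.

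\section{Preliminaries}\label{sec_prelim}

We refer to \cite{CP} for basic semigroup theory and to \cite{Paterson} for amenability. As usual $S^1$ denotes $S$ with an identity adjoined if necessary. Given a finite generating set $X$ for $S$, we write $B_n$ for the set of elements of $S^1$ which are products of at most $n$ generators. The growth of $S$ is \textit{polynomial} if $|B_n|$ is bounded by a polynomial in $n$, \textit{subexponential} if $\log |B_n| = o(n)$, and \textit{intermediate} if it is subexponential but not polynomial. Since $|B_{m+n}| \leq |B_m||B_n|$, subexponential growth may be checked along any sequence of radii tending to infinity. Whenever we mention growth, finite generation is understood.

We call $S$ \textit{left amenable} if its subsets carry a finitely additive probability measure $\mu$ with $\mu(\{s : as \in A\}) = \mu(A)$ for all $a \in S$ and $A \subseteq S$. The \textit{left strong F\o lner condition} asks that for each finite $A \subseteq S$ and $\epsilon > 0$ there be a non-empty finite $F \subseteq S$ with $|F \setminus aF| \leq \epsilon|F|$ for all $a \in A$. The \textit{Klawe condition} asks that whenever $sa = sb$ there be a $t \in S$ with $at = bt$. We call $S$ \textit{left reversible} if $aS \cap bS \neq \emptyset$ for all $a,b \in S$, and define \textit{right reversibility} dually.

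We shall use the following standard observation repeatedly.

\begin{lemma}\label{lem_reversible}
If $S$ is left reversible and $t,u_1,\dots,u_k \in S$, then there is an $s \in S$ with $u_i s \in tS$ for all $i$.
\end{lemma}
\begin{proof}
Choose $s_1,\dots,s_k$ in turn so that $u_i s_1 \cdots s_i \in tS$, and let $s = s_1 \cdots s_k$.
\end{proof}

In a left reversible semigroup, the relation ``$as = bs$ for some $s$'' is a congruence, and the quotient is right cancellative \cite[Proposition~1.24]{Paterson}. This is the \textit{maximum right cancellative quotient}. That of $S$ is a subsemigroup of that of $S^1$, and we denote the latter by $R(S)$.

\begin{proposition}\label{prop_group}
Let $S$ be left reversible and of subexponential growth, and let $R = R(S)$. Then $R$ is right reversible. Moreover, there is a morphism from $R$ to a group $G(S)$, generated as a group by the image, under which $a$ and $b$ have the same image if and only if $sa = sb$ for some $s \in R$.
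\end{proposition}
\begin{proof}
Let $a,b \in R$. For large $n$, two different words of length $n$ in $a$ and $b$ represent the same element. Cancelling their longest common suffix shows that $Ra \cap Rb \neq \emptyset$. By the dual of the fact just quoted, ``$sa = sb$ for some $s$'' is therefore a congruence on $R$ with left cancellative quotient. The quotient is also right cancellative, since $sac = sbc$ implies $sa = sb$. Being cancellative and right reversible, it embeds in a group by Ore's theorem \cite[Theorem~1.23]{CP}.
\end{proof}

Finally, we record the extension of Gromov's theorem mentioned above.

\begin{theorem}[Grigorchuk \cite{Grigorchuk}]\label{thm_grigorchuk}
A finitely generated cancellative semigroup has polynomial growth if and only if it has a virtually nilpotent group of fractions.
\end{theorem}

In particular, if $S$ is left reversible and of polynomial growth then $G(S)$ is virtually nilpotent.

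\section{Flatness and Rigidity}\label{sec_flat}

Throughout Sections~\ref{sec_flat} to~\ref{sec_rays}, $S$ is a left reversible monoid of subexponential growth with finite generating set $X$, and $s \mapsto \ol{s}$ is a morphism to a virtually nilpotent group $G$, whose image $\ol{S}$ generates $G$ as a group. We let $S$ act on right $G$-sets through this morphism.

\begin{definition}
A \textit{cover} of a right $G$-set $\Omega$ is a set $Y$ on which $S$ acts on the right by injective maps, together with a map $p : Y \to \Omega$, not necessarily surjective, satisfying $p(ys) = p(y)s$. A point $y \in Y$ is \textit{$r$-flat} if $p$ is injective on $yB_r$, and \textit{flat} if $p$ is injective on $yS$. We call $\Omega$ \textit{rigid} if there is an $r$ such that, in every cover of $\Omega$, every $r$-flat point is flat.
\end{definition}

The aim of these three sections is to prove the following.

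\begin{theorem}\label{thm_rigid}
The right regular $G$-set $G$ is rigid.
\end{theorem}

\begin{remark}
If $S$ is a group, the theorem says precisely that the kernel of $S \to G$ is finitely generated; compare \cite{Milnor,Rosset}.
\end{remark}

Because of left reversibility, flatness is inherited backwards along the action.

\begin{lemma}\label{lem_back}
If $yt$ is flat for some $t \in S$, then $y$ is flat.
\end{lemma}
\begin{proof}
Suppose $p(yu) = p(yv)$, and choose $s$ with $us, vs \in tS$. Then $yus = yvs$, and $s$ acts injectively.
\end{proof}

We shall approach $G$ through a tower of coset spaces. Choose a torsion-free nilpotent normal subgroup $N$ of finite index in $G$, and a series
$$N \ = \ N_0 \ > \ N_1 \ > \ \cdots \ > \ N_h \ = \ 1$$
of normal subgroups of $N$ in which $N_{i-1}/N_i$ is infinite cyclic and central in $N/N_i$. Let $\Omega_i = \{N_i g : g \in G\}$, so that $\Omega_0$ is finite and $\Omega_h = G$. The group $N$ acts on $\Omega_i$ on the left, with finitely many orbits. For $i \geq 1$, let $\tau_i$ be the permutation of $\Omega_i$ given by left multiplication by a generator of $N_{i-1}/N_i$. It commutes with the left action of $N$ and the right action of $G$. Its orbits are infinite, and are exactly the fibres of the natural map $\Omega_i \to \Omega_{i-1}$.

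\begin{lemma}\label{lem_q}
There exist $\kappa \geq 1$ and $q \in B_\kappa$ such that
\begin{equation}\label{eq_q}
\tau_i^{\,j}(\omega)\, q^k \ \in \ \omega B_{k\kappa} \qquad \text{whenever } 1 \leq i \leq h, \ \omega \in \Omega_i \text{ and } |j| \leq k.
\end{equation}
\end{lemma}
\begin{proof}
By left reversibility the elements $\ol{a}\,\ol{b}^{\,-1}$ form a subgroup, which must be $G$. So for each $g \in G$ there is an $s$ with $g\ol{s} \in \ol{S}$, and by repeating this we can find a single $s$ which works for any given finite set of elements $g$. Take a representative $\omega$ of each $N$-orbit in each $\Omega_i$ with $i \geq 1$, write $\tau_i^{\pm1}(\omega) = \omega g_\pm$, and choose $q$ to work for all the elements $g_\pm$. For large enough $\kappa$ we have $q \in B_\kappa$ and $\tau_i^{\pm1}(\omega)q \in \omega B_\kappa$ for the representatives, and hence, applying $N$, for all $\omega$. This is the case $k=1$, and the rest follows by induction.
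\end{proof}

We fix $q$ and $\kappa$ from now on. The next lemma says that a long product in which $q$ occurs regularly can compensate for any given displacement.

\begin{lemma}\label{lem_absorb}
Let $E \subseteq qS$ be finite and let $\omega,\nu \in \Omega_i$. Then $\omega E^n \subseteq \nu S$ for all sufficiently large $n$.
\end{lemma}
\begin{proof}
For $i=0$ we have $\nu S = \Omega_0$, since a submonoid of a finite group is a subgroup. For $i \geq 1$, induction and the finiteness of $E^n$ give $n$ and $k$ with $\omega E^n \subseteq \bigcup_{|j| \leq k} \tau_i^{\,j}(\nu S)$. By \eqref{eq_q}, if $k \geq 1$ then every element of $qS$ maps this union into the corresponding union for $k-1$. Hence $\omega E^{m} \subseteq \nu S$ for all $m \geq n+k$.
\end{proof}

\begin{lemma}\label{lem_base}
The $G$-set $\Omega_0$ is rigid.
\end{lemma}
\begin{proof}
Let $r = |\Omega_0|$. If $y$ is $r$-flat then $|yB_r| \leq r$, so $yB_k = yB_{k+1}$ for some $k<r$. Thus $yS = yB_r$.
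\end{proof}

\section{Rows}\label{sec_rows}

In this section and the next we fix $i \geq 1$, write $\Omega = \Omega_i$ and $\tau = \tau_i$, and assume that $\Omega_{i-1}$ is rigid, with constant $r_0$. Our task is to show that $\Omega$ is rigid. Unless we say otherwise, points belong to an arbitrary cover $Y$ of $\Omega$. None of our constants will depend on the cover.

Since there are finitely many $N$-orbits and $\tau$ has no periodic points, there is a $k_0 \geq 1$ such that $|k| \leq k_0$ whenever $\omega u = \tau^k(\omega v)$ with $\omega \in \Omega$ and $u,v \in B_{r_0}$. Put $r = r_0 + k_0\kappa$.

\begin{definition}
We write $y \to y'$, and call $y'$ a \textit{successor} of $y$, if $p(y') = \tau(p(y))$ and $p$ is injective on $\{y,y'\}B_r$. A \textit{row} is a sequence $(y_j)$, indexed by an interval of $\Z$, with $y_j \to y_{j+1}$ whenever both terms are defined. A row is \textit{flat} if $p$ is injective on $\bigcup_j y_jS$. A \textit{ray} is a row of the form $(y_j)_{j \leq k}$.
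\end{definition}

Thus a row is a lift to $Y$ of part of an orbit of $\tau$. If $y \to y'$ then by \eqref{eq_q} we have
\begin{equation}\label{eq_link}
y'q = yq' \qquad \text{and} \qquad yq = y'q''
\end{equation}
for some $q',q'' \in B_\kappa$ depending only on $p(y)$. Since $q$ acts injectively, \textit{each point has at most one successor, and is the successor of at most one point}.

\begin{lemma}\label{lem_spread}
If one term of a row is flat, then the row is flat.
\end{lemma}
\begin{proof}
Suppose $y_k$ is flat. By Lemma~\ref{lem_reversible} and \eqref{eq_link}, any point of $y_jS$ can be moved by an element of $S$ into the orbit of either neighbouring term, and so eventually into $y_kS$. Treating two points of $\bigcup_j y_jS$ one after the other, we find a single $s$ which moves both into $y_kS$. If they have the same image under $p$ then $s$ identifies them, so they are equal.
\end{proof}

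The following lemma is the only place where we appeal directly to the rigidity of $\Omega_{i-1}$.

\begin{lemma}\label{lem_quotient}
Let $Z \subseteq Y$ satisfy $ZS \subseteq Z$, and let $\alpha : Z \to Y$ be an injective map which commutes with the action and satisfies $p\alpha = \tau p$. If $y \in Z$ and $y \to \alpha(y)$, then $y$ is flat.
\end{lemma}
\begin{proof}
For $z,z' \in Y$, write $z \sim z'$ if one is obtained from the other by applying $\alpha$ zero or more times. This is an equivalence relation, since $\alpha$ is injective. It is preserved by the action, and $p$ is injective on each of its classes.

Now write $z \approx z'$ if $zs \sim z's$ for some $s \in S$. Left reversibility shows that $\approx$ is transitive and preserved by the action, and by construction $S$ acts by injective maps on $Y/{\approx}$. If $z \approx z'$ then $p(z)$ and $p(z')$ lie in one orbit of $\tau$, so $Y/{\approx}$ is a cover of $\Omega_{i-1}$. Moreover, $p$ is injective on each $\approx$-class: if $zs \sim z's$ and $p(z) = p(z')$ then $zs = z's$, whence $z=z'$.

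We claim that the class of $y$ is $r_0$-flat in this cover. Let $\omega = p(y)$, and suppose that $u,v \in B_{r_0}$ and $\omega u = \tau^k(\omega v)$. We may assume $0 \leq k \leq k_0$. By \eqref{eq_q} there are $u_0,\dots,u_k \in B_r$ with $\omega u_j = \tau^j(\omega v)q^{k_0}$. Since $y \to \alpha(y)$, we have
$$yvq^{k_0} = yu_0, \qquad \alpha(yu_j) = \alpha(y)u_j = yu_{j+1} \quad (j<k), \qquad yu_k = yuq^{k_0}.$$
Hence $yu \approx yv$, proving the claim.

The class of $y$ is therefore flat. So for arbitrary $u,v \in S$ with $p(yu) = p(yv)$ we have $yu \approx yv$, and hence $yu = yv$.
\end{proof}

\begin{corollary}\label{cor_line}
Every row indexed by $\Z$ is flat.
\end{corollary}
\begin{proof}
The sequences $(z_j)_{j \in \Z}$ in $Y$ with $p(z_{j+1}) = \tau(p(z_j))$ for all $j$ form a cover of $\Omega$, under the termwise action and the map $(z_j) \mapsto p(z_0)$. Let $\alpha$ be the shift $(z_j) \mapsto (z_{j+1})$. If $\mathbf{y} = (y_j)$ is a row then $\mathbf{y} \to \alpha(\mathbf{y})$, because $\tau$ commutes with the action. By Lemma~\ref{lem_quotient}, $\mathbf{y}$ is flat. Hence so is $y_0$, and Lemma~\ref{lem_spread} applies.
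\end{proof}

A compactness argument turns such statements into information about finite rows.

\begin{lemma}\label{lem_compact}
Let $I \subseteq \Z$ be an interval containing $0$, and suppose that in every cover, every row indexed by $I$ is flat. Then for each $m$ there is a $K \geq m$ such that, for every row indexed by $I \cap [-K,K]$, the map $p$ is injective on the union of the sets $y_jB_m$ with $j \in I \cap [-m,m]$.
\end{lemma}
\begin{proof}
If not, there is a counterexample $(y_j^K)$ in a cover $Y_K$ for every $K \geq m$. Composing $p$ with an element of $N$ does not affect this, so by passing to a subsequence we may assume that $p(y_0^K)$ is constant. We may also assume that there are fixed $j,k \in I \cap [-m,m]$ and $u,v \in B_m$ for which $y_j^Ku$ and $y_k^Kv$ are always distinct points with the same image.

Consider the sequences $(z^K)$, defined for all large $K$ in the subsequence, with $z^K \in Y_K$ and $p(z^K)$ constant. Modulo eventual equality they form a cover of $\Omega$. In it, the sequences $(y_j^K)_K$ for $j \in I$ form a row which is not flat, a contradiction.
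\end{proof}

We write $K(m)$ for the constant obtained in the case $I = \Z$. Applying it to subrows of a ray gives at once:

\begin{corollary}\label{cor_deep}
Let $(y_j)_{j \leq 0}$ be a ray, and let $\omega = p(y_0)$.
\begin{itemize}
\item[(i)] If $j \leq -K(m)$ then $y_j$ is $m$-flat.
\item[(ii)] If $s \in B_m$ then $(y_js)_{j \leq -K(m+r)}$ is a ray.
\item[(iii)] If $\tau^k(\omega)u = \omega v$ then $y_{j+k}u = y_jv$ for all sufficiently negative $j$.
\end{itemize}
\end{corollary}

\section{Growth and the Erosion of Rays}\label{sec_rays}

By Corollary~\ref{cor_deep}(ii), applying a generator to a ray destroys only boundedly many terms at its end. A word of length $n$ therefore destroys $O(n)$ terms. We now use growth to improve this to $o(n)$, for words in which $q$ occurs regularly.

\begin{proposition}\label{prop_erosion}
Let $E \subseteq qS$ be finite and non-empty. There is a non-negative integer-valued function $\ell(n) = o(n)$ such that, for every ray $(y_j)_{j \leq 0}$ and every $w \in E^n$, the sequence $(y_jw)_{j \leq -\ell(n)}$ is a ray.
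\end{proposition}
\begin{proof}
We may replace $E$ by any power $E^m$, since Corollary~\ref{cor_deep}(ii) deals with a bounded number of leftover factors. So, applying Lemma~\ref{lem_absorb} to representatives of the $N$-orbits, we may assume there is an $L$ such that
\begin{equation}\label{eq_detour}
\omega E \subseteq \nu B_L \qquad \text{for all } \omega \in \Omega \text{ and } \nu \in \{\omega, \tau(\omega)\}B_r.
\end{equation}
Fix a factorisation $e = qe'$ of each $e \in E$, and choose $D \geq 1$ so that $B_D$ contains $E$, $E^2$ and all the sets $B_\kappa e' B_{r+L}$.

Let $w = e_1 \cdots e_n$ with each $e_k \in E$, take any $e_{n+1} \in E$, and put $w_k = e_1 \cdots e_k$. For $1 \leq k \leq n$, call $f \in B_D$ a \textit{detour at step $k$} if $p(y_j)w_{k-1}f = p(y_j)w_{k+1}$; this condition does not depend on $j$. Say that $y_j$ \textit{splits at step $k$} if $y_jw_{k-1}f \neq y_jw_{k+1}$ for some such detour.

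We first claim that if $y_jw_{k-1} \to y_{j+1}w_{k-1}$ and $y_j$ does not split at step $k$, then $y_jw_k \to y_{j+1}w_k$. Put $z = y_jw_{k-1}$. By \eqref{eq_link}, every point of $\{y_jw_k, y_{j+1}w_k\}B_r$ has the form $zu$ with $u \in B_\kappa e_k' B_r$. Suppose two such points $zu$ and $zv$ have the same image $\nu$. By \eqref{eq_detour} there is an $s \in B_L$ with $\nu s = p(y_jw_k)e_{k+1}$. Then $us$ and $vs$ are detours at step $k$, so $zus = y_jw_{k+1} = zvs$. Hence $zu = zv$, and the claim is proved.

Let $a_k$ be the largest integer $a \leq 0$ such that no $y_j$ with $j<a$ splits at any of the first $k$ steps; thus $a_0 = 0$. We check by induction that $a_k$ exists and that $(y_jw_k)_{j \leq a_k}$ is a ray. Given this for $k-1$, Corollary~\ref{cor_deep}(i) shows that $y_jw_{k-1}$ is $D$-flat for $j \leq a_{k-1} - K(D)$, so these $y_j$ do not split at step $k$. Hence $a_k$ exists, and
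$$a_{k-1} - K(D) \ \leq \ a_k \ \leq \ a_{k-1}.$$
The claim then completes the induction. In particular, if $J$ is the set of steps $k$ with $a_k < a_{k-1}$, then $a_n \geq -K(D)|J|$.

It remains to bound $|J|$. For $k \in J$, the point $y_{a_k}$ splits at step $k$, say by the detour $f_k$, and at no earlier step. Let $J'$ consist of the even or of the odd members of $J$, whichever are more numerous. For $A \subseteq J'$, let $w_A \in B_{D(n+1)}$ be obtained from the product $e_1 \cdots e_{n+1}$ by replacing $e_ke_{k+1}$ with $f_k$ for each $k \in A$.

These elements are all distinct. Indeed, let $A \neq A'$, and let $k$ be the largest member of their symmetric difference, say $k \in A$. Splitting the two products at step $k$, we can write
$$w_A = u f_k v \qquad \text{and} \qquad w_{A'} = u' e_ke_{k+1} v.$$
The point $y = y_{a_k}$ does not split before step $k$, so $yu = yw_{k-1} = yu'$. Hence $yuf_k \neq yu'e_ke_{k+1}$, and since $v$ acts injectively, $yw_A \neq yw_{A'}$.

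Thus $2^{|J|/2} \leq |B_{D(n+1)}|$, and we may take $\ell(n) = \lceil 2K(D)\log_2|B_{D(n+1)}| \rceil$.
\end{proof}

By altering the word slightly we can move a ray upwards at a linear rate, and so more than repair this loss.

\begin{corollary}\label{cor_gain}
Let $E \subseteq q^2S$ be finite and non-empty. There is a non-negative integer-valued function $\ell(n) = o(n)$ with the following property. For every ray $(y_j)_{j \leq 0}$ and every $w \in E^n$, there is a ray $(z_j)_{j \leq n - \ell(n)}$ with $z_j = y_jw$ for all $j \leq -\ell(n)$.
\end{corollary}
\begin{proof}
Write each $e \in E$ as $q^2e''$, and let $E'$ be the union of the sets $qB_\kappa e''$. Then $E \subseteq E' \subseteq qS$; let $\ell$ be the function which Proposition~\ref{prop_erosion} gives for $E'$. By \eqref{eq_q} we have $\tau(\omega)E \subseteq \omega E'$ for every $\omega$. Hence there is a $w' \in (E')^n$ with $p(y_0)w' = \tau^n(p(y_0))w$.

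Put $z_j = y_{j-n}w'$. Then $(z_j)_{j \leq n-\ell(n)}$ and $(y_jw)_{j \leq -\ell(n)}$ are both rays. By Corollary~\ref{cor_deep}(iii) they agree for all sufficiently negative $j$, and since successors are unique, they agree wherever both are defined.
\end{proof}

So far we control only words which are rich in $q$. The next argument removes this restriction. The idea is that left reversibility forces any failure of flatness to recur along such a word, where it is eventually overtaken by the advancing rays.

\begin{proposition}\label{prop_ray}
Every ray is flat.
\end{proposition}
\begin{proof}
Let $(y_j)_{j \leq 0}$ be a ray. Let $F$ be the union of all rays $(z_j)$ for which there is an $s \in S$ with $z_j = y_js$ for all sufficiently negative $j$. By Corollary~\ref{cor_deep}(iii), two such rays which contain points with the same image agree far enough below those points. Since successors are unique, $p$ is injective on $F$. Let $F_k$ be the set of points of $F$ from which one can take successors at least $k$ times. With $K_1 = K(r+1)$, Corollary~\ref{cor_deep}(ii) gives
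\begin{equation}\label{eq_step}
F_{k+K_1}X \ \subseteq \ F_k \qquad \text{for all } k \geq 0.
\end{equation}

Apply Corollary~\ref{cor_gain} with $E = \{q^2\}$, choose $n_0 \geq 1$ with $\ell(n_0) \leq n_0$, and put $t = q^{2n_0}$ and $K_2 = \ell(n_0)$. The corollary shows that $F_{K_2}t \subseteq F_{K_2}$. Define
$$\Sigma \ = \ \{ z \in Y \ : \ zt^m \in F_{K_2} \text{ for some } m \geq 0 \}.$$
Then $z \in \Sigma$ if and only if $zt \in \Sigma$. Also $p$ is injective on $\Sigma$, since any two points of $\Sigma$ are carried into $F$ by a common power of $t$. Call $z \in \Sigma$ an \textit{exit} if $zX \not\subseteq \Sigma$.

We claim there is a constant $C$ such that, for every exit $z$, the set $ztB_C$ contains an exit. For each $x \in X$, Lemma~\ref{lem_absorb} applied in $\Omega_h = G$ gives $k \geq 1$ and $v \in S$ with $\ol{xt^k} = \ol{tv}$. By left reversibility there are $s,v' \in S$ with $xt^ks = tv'$. Note that $\ol{tv'} = \ol{tvs}$. Choose $C$ so that $v$, $v'$ and $vs$ lie in $B_C$, for every $x$.

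Suppose $ztB_C \subseteq \Sigma$. Then, for each $x$, the points $ztv'$ and $ztvs$ of $\Sigma$ have the same image, and so
$$zxt^ks \ = \ ztv' \ = \ ztvs.$$
Cancelling $s$ gives $zxt^k = ztv \in \Sigma$, so $zx \in \Sigma$. Thus $z$ is not an exit. If $z$ is an exit, therefore, some path of length at most $C$ from $zt \in \Sigma$ leaves $\Sigma$, and the point from which it first does so is an exit. This proves the claim.

Now let $y = y_{-K_2} \in \Sigma$, and suppose that $yS \not\subseteq \Sigma$. Then $yu$ is an exit for some $u \in S$. By the claim, for every $n$ there is a $w_n \in (tB_C)^n$ such that $yuw_n$ is an exit. Choose $k$ so that $(y_ju)_{j \leq -k}$ is a ray, and apply Corollary~\ref{cor_gain} to this ray with $E = tB_C$. We obtain a ray $(z_j)$, indexed by the integers $j \leq n - k - o(n)$, with $z_j = y_juw_n$ for all sufficiently negative $j$. For large $n$, the term $z_{-K_2}$ exists and lies in $F_{K_1+K_2} \subseteq \Sigma$. It has the same image as $yuw_n$, so it equals $yuw_n$. But by \eqref{eq_step} it is not an exit, a contradiction.

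Hence $yS \subseteq \Sigma$, so $y$ is flat, and Lemma~\ref{lem_spread} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_rigid}]
By Lemma~\ref{lem_base} and induction, it suffices to show that $\Omega$ is rigid. Every row indexed by the non-positive integers is flat. Our hypotheses are unchanged when $\tau$ is replaced by $\tau^{-1}$, which reverses rows, so the same holds for rows indexed by the non-negative integers. Apply Lemma~\ref{lem_compact} to both intervals with $m = r+1$, and let $L$ be the larger of the two constants.

Let $(y_j)_{0 \leq j \leq 2L}$ be a row. Each consecutive pair is the first or the last pair of a subrow with $L+1$ terms, so $p$ is injective on each set $\{y_j,y_{j+1}\}B_{r+1}$. It follows that $(y_jx)_{0 \leq j \leq 2L}$ is again a row, for every $x \in X$. No terms have been lost, so we may iterate, and we find that $y_0s \to y_1s$ for all $s \in S$. Thus the successor map is defined on all of $y_0S$, where it is injective and commutes with the action. By Lemma~\ref{lem_quotient}, $y_0$ is flat.

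Finally, let $y$ be any $(2L\kappa + r)$-flat point. By \eqref{eq_q} there are $u_0,\dots,u_{2L} \in B_{2L\kappa}$ with $p(y)u_j = \tau^j(p(y))q^{2L}$. The points $yu_j$ form a row, so $yu_0$ is flat, and by Lemma~\ref{lem_back} so is $y$.
\end{proof}

\section{Polynomial Growth and Amenability}\label{sec_poly}

We now drop the standing assumptions of the last three sections, and apply rigidity to a right cancellative monoid acting on itself.

\begin{theorem}\label{thm_embed}
Let $S$ be a left reversible semigroup of subexponential growth. If $G(S)$ is virtually nilpotent, then the morphism $R(S) \to G(S)$ is injective.
\end{theorem}
\begin{proof}
The monoid $R = R(S)$ is left reversible and of subexponential growth, so Theorem~\ref{thm_rigid} applies to the morphism $R \to G(S)$; let $r$ be the resulting constant. Since $R$ is right cancellative, its right action on itself makes it a cover of $G(S)$.

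For each pair $u,v$ of elements of length at most $r$ in $R$ with the same image in $G(S)$, the set $\{s \in R : su = sv\}$ is a non-empty left ideal. Since $R$ is right reversible, these finitely many left ideals have a common element. That element is $r$-flat, and hence flat. By Lemma~\ref{lem_back} the identity of $R$ is flat, which is the assertion.
\end{proof}

\begin{theorem}\label{thm_poly}
For a finitely generated semigroup $S$ of polynomial growth, the following are equivalent:
\begin{itemize}
\item[(i)] $S$ is left amenable;
\item[(ii)] $S$ is left reversible;
\item[(iii)] there is a morphism from $S$ to a virtually nilpotent group under which $a$ and $b$ have the same image if and only if $as = bs$ for some $s \in S$;
\item[(iv)] $S$ satisfies the Klawe condition;
\item[(v)] $S$ satisfies the left strong F\o lner condition.
\end{itemize}
\end{theorem}
\begin{proof}
That (i) implies (ii) is \cite[Proposition~1.23]{Paterson}. Theorems~\ref{thm_grigorchuk} and~\ref{thm_embed} show that (ii) implies (iii). If $sa = sb$ then $a$ and $b$ have the same image under any morphism to a group, so (iii) implies (iv). Condition (iv) implies (v) for all semigroups of subexponential growth \cite[Theorem~4.4]{GK1}, and (v) implies (i) for all semigroups \cite{AW}.
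\end{proof}

In particular, \cite[Conjecture~4.6]{GK1} is false. Specialising to right cancellative semigroups gives a one-sided form of the theorems of Gromov and Grigorchuk.

\begin{corollary}\label{cor_gromov}
A finitely generated semigroup embeds in a virtually nilpotent group if and only if it is right cancellative, left reversible and of polynomial growth.
\end{corollary}
\begin{proof}
For a right cancellative semigroup, the morphism in Theorem~\ref{thm_poly}(iii) is injective. Conversely, a finitely generated subsemigroup of a virtually nilpotent group is cancellative, has polynomial growth and satisfies (iii), so it is left reversible.
\end{proof}

\begin{remark}
Sorenson conjectured that right cancellative, left amenable semigroups are left cancellative. This is false in general \cite{Klawe,Takahashi}, but Corollary~\ref{cor_gromov} shows that it is true for semigroups of polynomial growth.
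\end{remark}

\begin{remark}
It is asked in \cite{GK1} whether left amenability can be detected from the quasi-isometry class of the right Cayley graph. Left reversibility says that any two vertices of this digraph have a common descendant, a property which quasi-isometries preserve. So among semigroups of polynomial growth the answer is yes.
\end{remark}

In Theorem~\ref{thm_poly}, polynomial growth was needed only to ensure that $G(S)$ is virtually nilpotent. We can relax it by using a theorem of Breuillard, Green and Tao \cite[Corollary~1.7]{BGT}: for each $K$ there is a $C(K)$ such that any finite non-empty subset $A$ of a group with $|A^2| \leq K|A|$ is covered by $C(K)$ right cosets of a virtually nilpotent subgroup.

\begin{corollary}\label{cor_gap}
There is a function $\psi$, with $\log\psi(n)/\log n \to \infty$, such that the conditions of Theorem~\ref{thm_poly} are equivalent for every finitely generated semigroup satisfying $|B_n| \leq \psi(n)$ for infinitely many $n$.
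\end{corollary}
\begin{proof}
Put $\psi(n) = n^d$ for $n_d \leq n < n_{d+1}$, where $n_1 < n_2 < \cdots$ are large and $\sqrt{n_d} \geq \max(d, C(8^d))$. Then $\log \psi(n) = o(n)$, so the semigroups in question have subexponential growth. It suffices to show that $G(S)$ is virtually nilpotent when such a semigroup $S$ is left reversible.

Let $A_m$ be the image of $B_m$ in $G(S)$, and choose $d$ and $n \geq n_d$ with $|A_n| \leq n^d$. Starting from $\lceil \sqrt{n}\, \rceil$ we can double the radius at least $\frac13\log_2 n$ times without exceeding $n$, so $|A_{2m}| \leq 8^d|A_m|$ for some $m \geq \sqrt{n}$. Hence $A_m$ meets at most $m$ right cosets of some virtually nilpotent subgroup $H$, and so $HA_k = HA_{k+1}$ for some $k$. The generators then permute the finitely many cosets in $HA_k$, so $H$ has finite index.
\end{proof}

\section{Subexponential Growth without Amenability}\label{sec_example}

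By Theorems~\ref{thm_grigorchuk} and~\ref{thm_embed} and the proof of Theorem~\ref{thm_poly}, a left reversible semigroup of subexponential growth can fail to be left amenable only if it has a cancellative quotient of intermediate growth. In this section we use the first Grigorchuk group to show that such failure does occur.

We begin with a monoid which is not finitely generated. Like Klawe's example \cite{Klawe}, it is built from an endomorphism which is surjective but not injective. Let $\Lambda$ be the free group of rank $2$, let $\Gamma$ be the group of finitely supported sequences $(\gamma_0,\gamma_1,\dots)$ in $\Lambda$, and let $\theta(\gamma_0,\gamma_1,\dots) = (\gamma_1,\gamma_2,\dots)$. Let $M$ consist of the identity $(1,0)$ and all pairs $(\gamma,n)$ with $\gamma \in \Gamma$ and $n \geq 1$, multiplied by
$$(\alpha,m)(\beta,n) \ = \ (\alpha\,\theta^m(\beta),\ m+n).$$
We call $n$ the \textit{degree} of $(\gamma,n)$. For $\lambda \in \Lambda$ put $t_\lambda = ((\lambda,1,1,\dots),1)$, and put $t = t_1$. Define $\phi : M \to \Lambda$ by $\phi(\gamma,n) = \gamma_0$.

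\begin{lemma}\label{lem_M}
The monoid $M$ is countable and right cancellative, and has the following properties.
\begin{itemize}
\item[(i)] In any finitely generated submonoid, the number of elements of degree $n$ is bounded independently of $n$.
\item[(ii)] If $a,b \in M$ have the same degree, then $amt = btm$ for some $m$ of degree $1$.
\item[(iii)] We have $\phi(t_\lambda a) = \lambda\,\phi(ta)$ for all $\lambda \in \Lambda$ and $a \in M$.
\end{itemize}
\end{lemma}
\begin{proof}
The first assertion and (iii) are immediate from the multiplication rule. For (i), take finitely many generators of positive degree, and choose $k$ so that $\theta^k$ kills all their first components. The first component of any product of these generators then depends only on its first $k$ factors.

For (ii), let $a = (\alpha,n)$, $b = (\beta,n)$ and $\gamma = \alpha^{-1}\beta$. The product $\eta = \gamma\,\theta(\gamma)\,\theta^2(\gamma)\cdots$ has only finitely many non-trivial factors, and satisfies $\alpha\eta = \beta\,\theta(\eta)$. Choose $\xi$ with $\theta^n(\xi) = \eta$, and put $m = (\xi,1)$. Then $amt = (\alpha\eta,n+2) = (\beta\,\theta(\eta),n+2) = btm$.
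\end{proof}

Let $H$ be the first Grigorchuk group, acting on the left on infinite binary sequences. It is generated by four involutions: $\mathsf{a}$, which changes the first letter, and $\mathsf{b} = (\mathsf{a},\mathsf{c})$, $\mathsf{c} = (\mathsf{a},\mathsf{d})$ and $\mathsf{d} = (1,\mathsf{b})$. Let $V$ be the orbit of $v_0 = 111\cdots$, with the metric of its Schreier graph. We need the following theorem.

\begin{theorem}[Bartholdi and Erschler \cite{BE1}]\label{thm_BE}
The permutational wreath product $\big(\bigoplus_V \Z/2\Z\big) \rtimes H$ has subexponential growth.
\end{theorem}

We also use two standard facts about $H$. First, $H$ is transitive on the binary words of each length, so $V$ is dense in the space of sequences. Second, the subgroup $H_0$ of elements acting trivially on some neighbourhood of $v_0$ has index at most $4$ in the stabiliser of $v_0$. Indeed, the sections of any element along a given sequence eventually lie in the group $\{1,\mathsf{b},\mathsf{c},\mathsf{d}\}$, so an element fixing $v_0$ agrees near $v_0$ with a member of this group.

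Let $M^V$ be the monoid of all functions $V \to M$, on which $H$ acts by $(g \cdot a)(v) = a(g^{-1}v)$. The semidirect product $M^V \rtimes H$ is right cancellative. Following the method of \cite{BE2}, we pack infinitely many elements of $M$ into one function with very sparse support. Enumerate the elements of degree $1$ in $M$ as $m_1,m_2,\dots$. Given points $v_1,v_2,\dots$ of $V$, distinct from each other and from $v_0$, define $\delta, f \in M^V$ by
$$\delta(v_0) = t, \qquad f(v_i) = m_i \quad (i \geq 1),$$
all other values being the identity. Let $W$ be the submonoid of $M^V \rtimes H$ generated by $\mathsf{a},\mathsf{b},\mathsf{c},\mathsf{d},\delta$ and $f$. Every element of $W$ has the form $(a,g)$, where $a$ is a product of $H$-translates of $\delta$ and $f$, and every such pair lies in $W$.

\begin{proposition}\label{prop_Wgrowth}
The points $v_i$ can be chosen so that $W$ has subexponential growth and the distance from $v_{i+1}$ to $\{v_0,\dots,v_i\}$ tends to infinity.
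\end{proposition}
\begin{proof}
Given a word in the six generators, a letter $e \in \{\delta,f\}$, and a point $x$ of $V$ or of $H/H_0$, we define a multiset called the \textit{$(e,x)$-record} of the word. It has one entry $gx$ for each occurrence of $e$, where $g$ is the product of the letters from $H$ which precede that occurrence.

Fix $e$ and $x$. We claim that the records of words of length at most $n$ have supports of size $o(n)$, uniformly, and that there are $\exp(o(n))$ such records. Suppose first that $x \in V$. Let $\beta$ be the growth function of the group in Theorem~\ref{thm_BE}, with respect to the generators of $H$ together with the function supported on $\{x\}$. If $P$ is the support of a record, then by retaining suitable occurrences of $e$ we can realise every subset of $P$ as the support of an element of length at most $n$ in that group. So there are at most $\beta(n)$ possibilities for $P$, and $2^{|P|} \leq \beta(n)$. If instead $x \in H/H_0$, the record is supported in the preimage of such a set $P$ under the map $gH_0 \mapsto gv_0$, and this preimage has at most $4|P|$ points. Finally, a set of size $k = o(n)$ carries $\binom{n+k}{k} = \exp(o(n))$ multisets of size at most $n$. This proves the claim.

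Suppose $v_0,\dots,v_i$ have been chosen. Define the \textit{$i$-data} of a word to consist of:
\begin{itemize}
\item its image in $H$, and its $(f,H_0)$-record;
\item its $(\delta,v_0)$-record, and its $(f,v_j)$-records for $1 \leq j \leq i$;
\item the element of $M^V$ which it yields when $f$ is replaced by its restriction to $\{v_1,\dots,v_i\}$, extended by the identity.
\end{itemize}
The last function takes values in $\langle t,m_1,\dots,m_i \rangle$. The degrees of these values are determined by the records in the second item, and only $o(n)$ of them are non-zero. So by the claim and Lemma~\ref{lem_M}(i), words of length at most $n$ have $\exp(o(n))$ different $i$-data.

Choose $n_i$, larger than any previously chosen radius, so that for $n = n_i$ this number is at most $\exp(n_i/(i+1))$. Then choose $v_{i+1} \in V$ at distance more than $2n_i$ from $\{v_0,\dots,v_i\}$, and fixed by all elements of $H_0$ of length at most $2n_i$. This is possible because these finitely many elements fix a neighbourhood of $v_0$ pointwise, and that neighbourhood contains infinitely many points of $V$.

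With all the points chosen, consider a word of length at most $n_i$, representing $(a,g) \in W$. Within distance $n_i$ of $\{v_0,\dots,v_i\}$, the function $a$ is given by the last item of the $i$-data. At a point $v$ within distance $n_i$ of some $v_j$ with $j>i$, we have $a(v) = m_j^k$, where $k$ is the multiplicity of $v$ in the $(f,v_j)$-record. That record is determined by the $(f,H_0)$-record, since $g_1H_0 = g_2H_0$ implies $g_1v_j = g_2v_j$ for $g_1,g_2$ of length at most $n_i$. Everywhere else, $a$ takes the identity value. Thus the $i$-data determine $(a,g)$, and $|B_{n_i}| \leq \exp(n_i/(i+1))$ for all $i$.
\end{proof}

\begin{theorem}\label{thm_example}
There is a finitely generated, right cancellative, left reversible monoid of subexponential growth which is not left amenable.
\end{theorem}
\begin{proof}
Take $W$ as in Proposition~\ref{prop_Wgrowth}. To show that it is left reversible it suffices, since $H$ consists of units, to find a common right multiple of two products $a$ and $b$ of translates of $\delta$ and $f$. Only finitely many translates are involved, and the points $v_i$ become arbitrarily far apart. So at all but finitely many $v \in V$, the values $a(v)$ and $b(v)$ are powers of a single element of $M$, and hence commute. Replacing $a$ and $b$ by $ab$ and $ba$, we may therefore assume that they have the same degree at every point, and differ at only finitely many points.

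Suppose they differ at $v$. By Lemma~\ref{lem_M}(ii) we have $a(v)m_it = b(v)tm_i$ for some $i$. Choose translates $f'$ of $f$ and $\delta'$ of $\delta$ with $f'(v) = m_i$ and $\delta'(v) = t$. The functions $f'\delta'$ and $\delta'f'$ agree away from $v$. Hence $af'\delta'$ and $b\delta'f'$ have the same degree everywhere, agree at $v$, and agree wherever $a$ and $b$ do. After finitely many such steps we reach a common right multiple.

Now define $\Phi : W \to \Lambda$ by $\Phi(a,g) = \phi(a(v_0))$. For each $\lambda \in \Lambda$, some translate $f_\lambda$ of $f$ takes the value $t_\lambda$ at $v_0$. By Lemma~\ref{lem_M}(iii), $\Phi(f_\lambda w) = \lambda\,\Phi(\delta w)$ for all $w \in W$. If $\mu$ were a left invariant, finitely additive probability measure on $W$, then for every $A \subseteq \Lambda$ we would have
$$\mu(\Phi^{-1}(\lambda A)) \ = \ \mu(\{w : \Phi(f_\lambda w) \in \lambda A\}) \ = \ \mu(\{w : \Phi(\delta w) \in A\}) \ = \ \mu(\Phi^{-1}(A)).$$
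The image of $\mu$ under $\Phi$ would then be left invariant on the free group $\Lambda$, which is impossible.
\end{proof}

\begin{remark}
Subexponential growth implies maximal global cogrowth \cite[Theorem~4.10]{GK2}. So every finitely generated subsemigroup of $W$ has maximal global cogrowth, with respect to every finite choice of generators. Even this strong form of the hypothesis of \cite[Question~6.17]{GK2} is therefore not enough to make a left reversible semigroup left amenable.
\end{remark}

\section{Conclusions and open problems}

Table~\ref{tab_summary} records what growth implies about amenability. For cancellative semigroups, subexponential growth is as good as polynomial growth. Without cancellation the two behave differently, and the difference can arise only when the group $G(S)$ is not virtually nilpotent.

\begin{table}[ht]
\begin{tabular}{lll}
\hline
Hypothesis on $S$ & Left amenable? & Reference \\
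\hline
polynomial growth & always & Theorem~\ref{thm_poly} \\
subexponential, $G(S)$ virtually nilpotent & always & Theorem~\ref{thm_embed} and \cite{GK1} \\
subexponential, Klawe condition & always & \cite{GK1} \\
subexponential, right cancellative & not always & Theorem~\ref{thm_example} \\
\hline
\end{tabular}
\medskip
\caption{Growth and amenability for a finitely generated, left reversible semigroup $S$.}
\label{tab_summary}
\end{table}

The threshold between the two kinds of behaviour lies above the function $\psi$ of Corollary~\ref{cor_gap}, but we have not located it. Any counterexample has a cancellative quotient of intermediate growth, so this problem is tied to that of finding how slowly such a quotient can grow.

\begin{question}
Is every left reversible semigroup with $\log|B_n| = o(\sqrt{n})$ left amenable?
\end{question}

Our example depends on infinitely many choices at widely separated scales, which suggests the following.

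\begin{question}
Is every finitely presented, left reversible semigroup of subexponential growth left amenable?
\end{question}

Finally, the proof of Proposition~\ref{prop_erosion} shows that linear erosion would produce exponentially many distinct elements, but it does not produce a free subsemigroup.

\begin{question}
Does Theorem~\ref{thm_rigid} remain true if, in place of subexponential growth, we assume only that $S$ has no free subsemigroup of rank $2$?
\end{question}

\end{document}
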